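# A greedy proof that lower semimodular posets have down-up shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distances between graphical models can be measured along the Hasse diagram of the poset that orders them by inclusion. Taeb, Guo and Henckel (2025) showed that this distance is always attained by a down-up path exactly when the poset is lower semimodular. Their proof, like the related arguments in term rewriting, starts from an arbitrary path and repairs it repeatedly. We give a proof that selects the right path at once: walk toward the target, and step down whenever that brings the target closer. A single use of semimodularity shows that this walk never descends after ascending. The proof needs no induction hypothesis, rank function or termination measure, and it applies to every poset.

## 1. Introduction

A class of statistical graphs is partially ordered by inclusion of the models they represent. Taeb, Guo and Henckel (2025), henceforth TGH, define the *model-oriented distance* between two graphs as the length of a shortest path in the Hasse diagram of this poset. Such a path may change direction many times, which makes it hard to find.

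The main structural result of TGH, their Theorem 1, determines when it suffices to consider paths that first descend and then ascend. This happens exactly when the poset is lower semimodular. The result underlies their distance formulas for directed and mixed graphs, as well as their treatment of polytrees. This note gives a simpler proof of it.

### 1.1 Related work

Earlier arguments fall into two groups, which we call *height-based* and *repair-based*.

Height-based arguments compare lengths of chains and impose extra structure. Monjardet (1981, Theorem 8), as discussed by TGH, treats graded posets. Foldes and Radeleczki (2021, Proposition 2.5) treat discrete semilattices. They pass from the Jordan–Dedekind chain condition to an inequality between heights, and then to a triangle inequality.

Repair-based arguments replace a peak $x\lessdot y\gtrdot z$ of a path by a valley $x\gtrdot w\lessdot z$, and repeat. TGH (Appendix C.6) use induction on the distance. Within the induction they choose a shortest path with the fewest up-down segments and distinguish two cases. In one case, a further sequence of replacements turns an up-down path into a down-up path. Olave (2026, Lemma 3.1) uses the same replacement in a study of other poset metrics.

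Repair is classical in term rewriting, where lower semimodularity is a diamond property of the covering relation. See Newman (1942) and, for versions that keep track of lengths, Toyama (1992) and van Oostrom and Toyama (2016). The shortest earlier argument that we know comes from this tradition, in the style of the proof orderings of Bachmair, Dershowitz and Hsiang (1986). One assigns each shortest path a weight, such as the sum of the positions of its down steps. One then checks that a replacement yields another shortest path of smaller weight, and concludes that a path of least weight has no peak. The next example shows why a repair argument needs some such bookkeeping.

**Example 1.** Order the undirected graphs on a fixed vertex set by inclusion of edges. Let $s$ and $t$ have $m\ge2$ edges each, with none in common. One shortest path adds all edges of $t$ and then deletes all edges of $s$. It has a single peak, but replacing that peak creates two, and $m^2$ replacements are needed before none remains. In contrast, a walk that steps down whenever this brings it closer to $t$ deletes the edges of $s$ and then adds those of $t$. It needs no repair.

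### 1.2 Main contributions and organization of the paper

1. We prove both directions of Theorem 1 of TGH, and its dual, directly from the definitions. The main direction rests on one inequality at one peak. It neither modifies paths nor compares them by a weight; see Table 1.
2. The proof identifies paths that attain the distance: any path obeying the greedy rule will do, however ties are broken.

The contribution is the argument, not the statement. Our converse direction is essentially that of TGH. The greedy rule is a step-by-step relative of choosing a lexicographically first path, a familiar device in poset theory (e.g., Björner, 1980). We have not found it used for this theorem.

**Table 1.** What each argument requires in addition to semimodularity.

| Argument | Covers the theorem of TGH | Additional ingredients |
|---|---|---|
| Height-based | No | Chain condition and height inequalities |
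| TGH | Yes | Induction, an extremal path, two cases, repeated replacement |
| Repair with a weight | Yes | A weight on paths, its minimizer, a check that replacement lowers it |
| This note | Yes | A preference for down steps |

Section 2 fixes the terminology, Section 3 states the result, and Section 4 discusses it. The complete proof is in Appendix A.

## 2. Background

### 2.1 Posets and paths

Let $\mathcal L$ be a poset with order $\preceq$. We write $x\lessdot y$, and say that $y$ *covers* $x$, if $x\prec y$ and no element lies strictly between them. Two elements are *neighbors* if one covers the other.

A *path* of length $n\ge0$ is a sequence $x_0,\dots,x_n$ in which consecutive elements are neighbors. The path is *down-up* if
$$x_0\gtrdot\cdots\gtrdot x_k\lessdot\cdots\lessdot x_n\qquad\text{for some }0\le k\le n.$$
A *peak* consists of three consecutive elements $x\lessdot y\gtrdot z$. A path is down-up exactly when no up step is immediately followed by a down step, that is, when it has no peak.

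**Definition 1 (Distances).** Let $d(s,t)$ be the least length of a path from $s$ to $t$. Let $d_{\downarrow\uparrow}(s,t)$ be the least length of a down-up path from $s$ to $t$. A minimum over the empty set is $\infty$.

Clearly $d\le d_{\downarrow\uparrow}$.

**Definition 2 (Semimodularity).** The poset is *lower semimodular* if any two distinct elements that are covered by a common element also cover a common element.

*Up-down* paths, the distance $d_{\uparrow\downarrow}$ and *upper semimodularity* are defined by reversing the order.

### 2.2 Model-oriented posets

Let $\mathfrak G$ be a class of graphs on a finite vertex set, and let $\mathcal M$ map these graphs injectively to statistical models. The *model-oriented poset* orders $\mathfrak G$ by
$$\mathcal G\preceq\mathcal G'\iff\mathcal M(\mathcal G)\subseteq\mathcal M(\mathcal G').$$
Injectivity makes this relation antisymmetric. On this poset, $d$ is the model-oriented distance.

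## 3. Down-up shortest paths via a greedy rule

**Definition 3 (Down-first path).** Suppose $d(s,t)<\infty$. Start at $s$ and, until $t$ is reached, move to a neighbor that is closer to $t$ with respect to $d$. *Move down whenever some such neighbor lies below the current element.* Any path obtained in this way is a *down-first path* from $s$ to $t$.

A closer neighbor always exists, namely the next element on a shortest path to $t$. Each move lowers the distance to $t$ by exactly one. Hence down-first paths exist and have length $d(s,t)$.

**Theorem 1 (Semimodularity and shortest paths).** *A poset $\mathcal L$ is lower semimodular if and only if $d_{\downarrow\uparrow}(s,t)=d(s,t)$ for all $s,t\in\mathcal L$. In that case, every down-first path is down-up. Dually, $\mathcal L$ is upper semimodular if and only if $d_{\uparrow\downarrow}(s,t)=d(s,t)$ for all $s,t\in\mathcal L$.*

Theorem 1 of TGH is the special case of a model-oriented poset with a least element or, for the dual statement, a greatest element. That assumption serves only to make the distances finite.

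The mechanism is shown in Figure 1. If the walk went up from $x$ and immediately came down, the other side of the diamond would have offered it a down step at $x$.

```
         y
       ↗   ↘
     x       z → ··· → t
       ↘   ↗
         w
```

**Figure 1.** If $y$ is closer to $t$ than $x$, and $z$ is closer still, then $w$ is also closer than $x$. A down-first path therefore does not move from $x$ to $y$.

## 4. Discussion

The down-first rule consults $d$, so it is a device for the proof and not an algorithm for computing the distance.

The proof uses semimodularity only to supply the element $w$ in Figure 1. It therefore also says something about posets that are not semimodular, such as the CPDAG and MPDAG posets of TGH. At every peak $x\lessdot y\gtrdot z$ of a down-first path, the elements $x$ and $z$ are distinct and cover no common element. Thus any two elements at finite distance are joined by a shortest path on which every peak witnesses a failure of lower semimodularity.

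## Appendix A. Proof of Theorem 1

**'⇒' direction.** Let $\mathcal L$ be lower semimodular. If $d(s,t)=\infty$, both distances are infinite. Otherwise, take any down-first path from $s$ to $t$, and suppose it has a peak $x\lessdot y\gtrdot z$. Since $d(z,t)=d(x,t)-2$, we have $x\ne z$, so some $w$ is covered by both $x$ and $z$. Then
$$d(w,t)\le d(z,t)+1<d(x,t).$$
Thus $w\lessdot x$ is closer to $t$ than $x$, and the path would have moved down from $x$, a contradiction. The path is therefore down-up and has length $d(s,t)$, which gives $d_{\downarrow\uparrow}(s,t)=d(s,t)$.

**'⇐' direction.** Suppose $d_{\downarrow\uparrow}=d$, and let $y$ cover distinct elements $x$ and $z$. These two are incomparable, since otherwise one would lie strictly between the other and $y$. As $d(x,z)\le2$, a down-up path of length at most two joins them. By incomparability, it contains both a down step and an up step. It therefore has the form $x\gtrdot w\lessdot z$, as required.

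The dual statement follows by reversing the order, which leaves $d$ unchanged. ∎
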